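\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{Sharp Szeg\H{o} Inequalities on Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp upper bound for the Szeg\H{o} determinant $\det P_ne^fP_n$
on the sphere $\Sp^d$ of any dimension $d\geq2$, where $P_n$ projects onto the
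spherical harmonics of degree at most $n$. The bound is conformally invariant,
has no remainder term, and holds for every real $f\in H^{d/2}$ once $n$
exceeds a number depending only on $d$. Equality occurs exactly for
conformal factors. For $d=1$ the same formula is Szeg\H{o}'s inequality for
Toeplitz determinants, and for $n=0$ it is the Beckner--Onofri inequality.
The proof rests on a maximum principle for the Christoffel function
and on an analysis of weighted orthogonal polynomials on the sphere
by means of the Dirac operator.

As corollaries we obtain a sub-Gaussian bound with the best constant
for the linear statistics of the harmonic ensemble, and a bound for its hole
probabilities in terms of logarithmic capacity.
\end{abstract}

\maketitle

\section{Introduction and main results}

On the unit circle the Strong Szeg\H{o} Limit Theorem (SSLT) comes with a sharp
inequality, in which the symbol is arbitrary and there is no error term.
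The aim of this work is to find the corresponding inequality on the sphere
$\Sp^d$. We state it first for $d=2$ (Theorem~\ref{thm_two}) and then for
all $d\geq2$ (Theorem~\ref{thm_main}). It is derived from a uniqueness theorem
for the Euler--Lagrange equation (Theorem~\ref{thm_uniq}).
We prove it for all but finitely many degrees in each dimension, see
Remark~\ref{rem_range}.

The SSLT was extended to $\Sp^2$ and $\Sp^3$ by K.~Okikiolu \cite{O}, and to
Zoll manifolds by V.~Guillemin and K.~Okikiolu \cite{GO}. The third term of
the expansion was computed by D.~Gioev \cite{G}. In these results the symbol
is fixed while $n\to\infty$.

A second line of work starts from Szeg\H{o}'s inequality. Its first
case is the Lebedev--Milin inequality, whose analogues on spheres are due to
E.~Onofri \cite{On}, W.~Beckner \cite{Be}, and E.~Carlen and M.~Loss \cite{CL}.
H.~Widom \cite{W} pointed out the geometric use of the later cases.
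Counterparts of them on $\Sp^2$ were sought by S.-Y.~A.~Chang with F.~Hang
\cite{CH}, who treat weights with vanishing moments, and with C.~Gui
\cite{CG}, who found an analogue of the second inequality in the sequence.
The closest earlier result is the theorem of R.~Berman
\cite[Corollary~3]{B2}, which settled a conjecture of H.~Fang \cite{F}. It is
a sharp inequality for the Gram determinants of the \emph{holomorphic} sections of
line bundles over $\Sp^2=\C\mathbb P^1$, and its proof uses convexity along
geodesics of K\"ahler metrics. For the determinants of \cite{O,GO,G} we know
of no such convexity, and our method is different.

In Section~2 we give applications to the harmonic ensemble. Sections~3--5
contain the two estimates on which the proof depends.

Let $\sigma$ be the normalized surface measure on $\Sp^d\subset\R^{d+1}$.
Integrals over the sphere and $L^2$ norms refer to $\sigma$, and functions are
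real unless stated otherwise. Let $V_n$ be the space of restrictions to $\Sp^d$
of polynomials of degree at most $n$, and let $P_n$ be the orthogonal
projection onto $V_n$. Set
\[
   D_n(f):=\det P_ne^fP_n ,
\]
the determinant being taken on $V_n$. For $d=1$, Szeg\H{o}'s inequality
\cite[\S5.5]{GS} reads
\begin{equation}\label{eq_szego}
  \log D_n(f)\leq(2n+1)\widehat f_0+\sum_{k=1}^\infty k\,|\widehat f_k|^2 ,
\end{equation}
and the SSLT says that the difference of the two sides tends to zero.
On the two-sphere our result takes the following form.

\begin{theorem}\label{thm_two}
There is an absolute constant $n_0$ such that for all $n\geq n_0$ and all
$f\in H^1(\Sp^2)$
\[
  \log D_n(f)\leq(n+1)^2\int f\,d\sigma+\frac{n+1}4\int|\nabla f|^2\,d\sigma .
\]
Equality holds if and only if $e^{f(x)}=c\,(1-a\cdot x)^{-2n-2}$ with $c>0$,
$|a|<1$.
\end{theorem}

For general $d$ we use the notation
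\[
  \beta:=2n+d,\qquad m:=\binom{n+d-1}{d-1},\qquad
  N:=\dim V_n=\frac{\beta m}{d}.
\]
Let $\Lambda$ be the operator that multiplies the spherical harmonics of degree $l$
by $l(l+1)\cdots(l+d-1)/d!$. It is elliptic of order $d$, and $d!\,\Lambda$ is the
Paneitz operator of the sphere. Set $\E(f):=\int f\Lambda f\,d\sigma$. For
$d=2$ we have $\Lambda=-\Delta/2$, so Theorem~\ref{thm_two} is a special case
of the next statement.

\begin{theorem}\label{thm_main}
For every $d\geq2$ there is $n_0(d)$ such that for all $n\geq n_0(d)$ and all
$f\in H^{d/2}(\Sp^d)$
\begin{equation}\label{eq_main}
   \log D_n(f)\leq N\int f\,d\sigma+\frac m2\,\E(f).
\end{equation}
Equality holds if and only if $e^{f(x)}=c\,(1-a\cdot x)^{-\beta}$ with $c>0$,
$|a|<1$. In particular, the constant $m/2$ is best possible for each such $n$.
\end{theorem}

For $d=1$, \eqref{eq_main} is \eqref{eq_szego}. For $n=0$ it is the
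Beckner--Onofri inequality
\begin{equation}\label{eq_beckner}
  \log\int e^f\,d\sigma\leq\int f\,d\sigma+\frac12\,\E(f).
\end{equation}

\begin{remark}\label{rem_range}
Inequality \eqref{eq_main} also holds for $n\leq d/2$, where it is a short
consequence of known results, see Remark~\ref{rem_small}. We expect it to hold
for all $n$, but we have not proved it in the range $d/2<n<n_0(d)$. We make no
attempt to compute $n_0(d)$.
\end{remark}

\begin{remark}
The factor $m\sim n^{d-1}/(d-1)!$ has the order of the second term in the
expansions of \cite{O,GO,G}. Those expansions do not imply \eqref{eq_main}
for any $n$, since here $f$ may depend on $n$. The extremal functions
themselves have size $n$.
\end{remark}

Let us recall the conformal structure of the problem. For a conformal map
$\varphi$ of $\Sp^d$ with stretching factor $|\varphi'|$, write
$u_\varphi:=u\circ\varphi+\log|\varphi'|$. The stretching factors are exactly
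the functions $(1-|a|^2)^{1/2}/(1-a\cdot x)$, $|a|<1$. Besides
\eqref{eq_beckner}, we use two standard facts \cite{Be,CY}. First,
\begin{equation}\label{eq_S}
  \int u_\varphi\,d\sigma+\frac d2\,\E(u_\varphi)=\int u\,d\sigma+\frac d2\,\E(u).
\end{equation}
Second, for a probability density $\rho$,
\begin{equation}\label{eq_green}
  d\,\Lambda u=\rho-1\iff
  u(x)=-2\int\log|x-y|\,\rho(y)\,d\sigma(y)+\mathrm{const}.
\end{equation}

The elements of $V_n$ are the homogeneous polynomials of degree $n$ on the
light cone over $\Sp^d$, and the conformal group acts linearly on this cone.
Hence $p\mapsto|\varphi'|^{-n}\,p\circ\varphi$ maps $V_n$ onto itself. Its
determinant is $\pm1$, because the group is generated by involutions. A change
of variables in the Gram matrix now gives
\begin{equation}\label{eq_Dinv}
  D_n(\beta u_\varphi)=D_n(\beta u).
\end{equation}
Thus the functional
\[
  \G(u):=\frac1{N\beta}\log D_n(\beta u)-\int u\,d\sigma-\frac d2\,\E(u)
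\]
is invariant under $u\mapsto u_\varphi$ and under the addition of constants.
Inequality \eqref{eq_main} says that $\G\leq0$.

Let $\Pi$ be the orthogonal projection in $L^2$ onto $e^{\beta u/2}V_n$, and
let $K(x,y)$ be its kernel. Then
\[
   \mu(x)=\mu_u(x):=K(x,x)/N
\]
is a probability density, and the derivative of $(N\beta)^{-1}\log D_n(\beta u)$
in the direction $g$ is $\int g\mu\,d\sigma$. By \eqref{eq_Dinv},
$\mu_{u_\varphi}\sigma$ is the pull-back of $\mu_u\sigma$ under $\varphi$.

\begin{theorem}\label{thm_uniq}
Let $d\geq2$, $n\geq n_0(d)$ and $0<\theta\leq1$. If $u\in C^\infty(\Sp^d)$
satisfies
\begin{equation}\label{eq_EL}
   d\,\Lambda u=\theta\,(\mu_u-1),\qquad\int x\,\mu_u(x)\,d\sigma(x)=0,
\end{equation}
then $u$ is constant.
\end{theorem}

Throughout, $C$ denotes constants depending only on $d$, unless stated
otherwise. In particular they do not depend on $n$, $\theta$ or $u$.
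Introduce the normalized variance
\[
  \V(g):=\frac1m\,\|(1-\Pi)g\Pi\|_{\rm HS}^2
  =\frac1{2m}\iint(g(x)-g(y))^2K(x,y)^2\,d\sigma(x)\,d\sigma(y).
\]
The following two propositions are proved in Sections~3 and~5.

\begin{proposition}\label{prop_max}
For large $n$, every solution of \eqref{eq_EL} satisfies
$\max\mu\leq1+Cn^{-1/8}$.
\end{proposition}

\begin{proposition}\label{prop_var}
For $n\geq n_0(d)$ and every solution of \eqref{eq_EL}, one has $\V(g)<\E(g)$
for all smooth $g\neq0$ orthogonal to $V_1$.
\end{proposition}

We also need a Ward identity. We write $x_0,\dots,x_d$ for the coordinates, and
\[
   X_j:=\nabla x_j,\qquad L_{ij}:=x_iX_j-x_jX_i
\]
for the generators of the conformal group. Vector fields act on functions as
derivations. One has $\dv X_j=-d\,x_j$ and $\dv L_{ij}=0$.

\begin{lemma}\label{lem_ward}
Let $u$ be smooth, let $Y$ be a conformal vector field, and put
$w:=Yu+d^{-1}\dv Y$. Then
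\[
   N\dv(\mu Y)(x)=\beta\int(w(x)-w(y))\,K(x,y)^2\,d\sigma(y).
\]
\end{lemma}

\begin{proof}
The operator $Y-\frac nd\dv Y$ preserves $V_n$. Conjugating by $e^{\beta u/2}$,
we see that $T:=(Y+\frac12\dv Y)-\frac\beta2w$ preserves the range of $\Pi$.
The operator in parentheses is skew-symmetric. Let $\{\psi_i\}$ be an
orthonormal basis of the range of $\Pi$. Then
\[
  \sum_i\psi_i(x)\,T\psi_i(x)=\sum_{i,l}\langle T\psi_i,\psi_l\rangle\,
  \psi_i(x)\psi_l(x)=-\frac\beta2\int w(y)K(x,y)^2\,d\sigma(y).
\]
The left side equals $\frac N2\dv(\mu Y)-\frac\beta2wN\mu$, and
$N\mu(x)=\int K(x,y)^2d\sigma(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_uniq}]
By \eqref{eq_EL}, $u$ has no component of degree one. Therefore $g:=L_{ij}u$
is orthogonal to $V_1$. Since $\Lambda$ commutes with rotations,
$d\,\Lambda g=\theta L_{ij}\mu$. Apply Lemma~\ref{lem_ward} with $Y=L_{ij}$,
multiply by $g(x)$ and integrate. This gives
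$\int g\,L_{ij}\mu\,d\sigma=d\,\V(g)$. Hence $\E(g)=\theta\V(g)\leq\V(g)$, and
$g=0$ by Proposition~\ref{prop_var}. As $i,j$ are arbitrary, $u$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Fix $\tau>0$ and consider $\G_\tau(u):=\G(u)-\tau\E(u)^2$ on the functions in
$H^{d/2}$ with mean zero. Since $\tr P_ne^fP_n=N\int e^fd\sigma$, the
inequality between the arithmetic and geometric means gives
\begin{equation}\label{eq_amgm}
   \log D_n(f)\leq N\log\int e^f\,d\sigma .
\end{equation}
By \eqref{eq_beckner}, $\G_\tau(u)\to-\infty$ as $\E(u)\to\infty$. If $u_k\to u$
weakly in $H^{d/2}$, then $u_k\to u$ in measure, and $e^{\beta u_k}$ is bounded
in $L^2$ by \eqref{eq_beckner}. So $e^{\beta u_k}\to e^{\beta u}$ in $L^1$ and
$D_n(\beta u_k)\to D_n(\beta u)$. It follows that $\G_\tau$ has a maximizer $u$.

This $u$ solves the first equation in \eqref{eq_EL} with
$\theta=d/(d+4\tau\E(u))$. The density $\mu$ is a polynomial times
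$e^{\beta u}$, so it lies in every $L^p$, $p<\infty$. Iterating elliptic
regularity shows that $u$ is smooth.

The second equation in \eqref{eq_EL} follows by the Kazdan--Warner argument, as in
\cite{CY}. Since $\G$ is invariant, $\E(u_\varphi)$ is minimal at
$\varphi=\mathrm{id}$. By \eqref{eq_S}, $\int u_\varphi\,d\sigma$ is maximal there.
Differentiating along the flow of $X_j$, we get
\[
  0=\int(X_ju-x_j)\,d\sigma=d\int x_ju\,d\sigma .
\]
By the first equation, $\int x_j\mu\,d\sigma=0$. Theorem~\ref{thm_uniq} now gives $u=0$.
Hence $\G\leq\tau\E^2$ everywhere, and letting $\tau\to0$ proves \eqref{eq_main}.

By invariance, equality holds for $u=\log|\varphi'|+\mathrm{const}$. Conversely,
suppose $\G(u)=0$. By Hersch's lemma \cite{He} there is a $\varphi$ for which the
pull-back of $\mu_u\sigma$ has its center of mass at the origin. Then
$u_\varphi$ maximizes $\G$, so it is a smooth solution of \eqref{eq_EL} with
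$\theta=1$. Therefore $u_\varphi$ is constant.
\end{proof}

\begin{remark}\label{rem_small}
Suppose $\int x\,e^fd\sigma=0$. Then \eqref{eq_beckner} holds with $\frac14$ in
place of $\frac12$, by \cite{GM} for $d=2$ and by \cite{GLWY} for $d\geq3$.
Let $n\geq1$, and let $u\in H^{d/2}$ be arbitrary. We have
\[
 \int e^{\beta u_\varphi}d\sigma=\int e^{\beta u}\,
 \frac{(1-a\cdot x)^{2n}}{(1-|a|^2)^{n}}\,d\sigma ,
\]
where $a$ is the parameter of $|(\varphi^{-1})'|$. This tends to infinity as $|a|\to1$,
so it has a minimum. For the minimizing $\varphi$, the function
$f=\beta u_\varphi$ satisfies $\int x\,e^fd\sigma=0$. By \eqref{eq_amgm},
$\log D_n(f)\leq N\int f\,d\sigma+\frac N4\E(f)$. Since $N/4\leq m/2$ exactly when
$n\leq d/2$, invariance of $\G$ gives \eqref{eq_main} in that range.
\end{remark}

\section{Explicit bounds for the harmonic ensemble}

The harmonic ensemble \cite{BMO} is the determinantal process
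$\xi_1,\dots,\xi_N$ on $\Sp^d$ whose kernel is that of $P_n$. For $d=1$ it is
the circular unitary ensemble. Its generating functional is
\begin{equation}\label{eq_gen}
   \mathbb E\prod_{i=1}^Nh(\xi_i)=\det P_nhP_n .
\end{equation}
In this section $d\geq2$, and either $n\geq n_0(d)$ or $n\leq d/2$.

\begin{corollary}\label{cor_conc}
Let $g\in H^{d/2}(\Sp^d)$ be nonconstant and put
$Z:=\sum_ig(\xi_i)-N\int g\,d\sigma$. Then for all $s\in\R$ and $t>0$
\[
  \mathbb E\,e^{sZ}\leq e^{ms^2\E(g)/2},\qquad
  \mathbb P(|Z|\geq t)\leq2\exp\Big(-\frac{t^2}{2m\,\E(g)}\Big).
\]
The constant $m$ in the first bound cannot be decreased.
\end{corollary}

\begin{proof}
The first bound is \eqref{eq_main} for $f=sg$, and it is attained by the
extremal functions. The second follows from Chebyshev's inequality.
\end{proof}

\begin{remark}
The variance of $Z$ has order $n^{d-1}$ \cite{O,LMO}. So
Corollary~\ref{cor_conc} gives Gaussian tails on the true scale of the
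fluctuations, for all $t$ at once. For the holomorphic (spherical) ensemble on
$\Sp^2$, bounds of this type are due to Berman \cite{B3}.
\end{remark}

For a compact $F\subset\Sp^d$, let $I(F)$ be the minimum of
$-\iint\log|x-y|\,d\nu\,d\nu$ over the probability measures $\nu$ on $F$, and let
$\capa F:=e^{-I(F)}$.

\begin{corollary}
For every compact $F\subset\Sp^d$,
\[
  \mathbb P(\xi_1,\dots,\xi_N\in F)=\det P_n\mathbf 1_FP_n
  \leq\Big(\frac{\capa F}{\capa\Sp^d}\Big)^{(2n+d)N}.
\]
\end{corollary}

\begin{proof}
We may assume $\sigma(F)>0$. Let $\nu$ be the minimizing measure,
$u(x):=-2\int\log|x-y|\,d\nu(y)$ and $\delta:=I(F)-I(\Sp^d)$. The minimizer
for $\Sp^d$ is $\sigma$. Expanding in spherical harmonics and using
\eqref{eq_green}, we find
\[
 u\in H^{d/2},\qquad\int u\,d\sigma=2I(\Sp^d),\qquad d\,\E(u)=2\delta .
\]
By Frostman's inequality, $u\geq2I(F)$ almost everywhere on $F$. So
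$\mathbf 1_F\leq e^f$ for $f:=\beta(u-2I(F))$. Now \eqref{eq_gen} and
\eqref{eq_main} bound the logarithm of the probability by
$N\beta(-2\delta+\delta)$.
\end{proof}

\section{A maximum principle for the Christoffel function}

In this section we prove Proposition~\ref{prop_max}. We first bound $\mu$ at its
maximum point by a potential of $\mu$. The idea is that a weighted polynomial is
locally almost band-limited, so that its value is controlled by the volume of
the band. It goes back to H.~Landau \cite{La}, and a complex version is Berman's
local Morse inequality \cite{B1}. We need a quantitative form with the exact constant.

Let $\omega_d$ be the volume of the unit ball in $\R^d$, and put
\[
  I_k(t):=\int_0^t\sin^ks\,ds,\qquad
  \kappa:=\frac{I_{d-1}(\pi/2)}{I_{d-2}(\pi/2)} .
\]
For a unit vector $e\in\R^d$, $\kappa$ is the mean of $|v\wedge e|$ over the
unit vectors $v\in\R^d$.

\begin{lemma}\label{lem_flat}
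Let $\nu\leq1$ be a probability density on $\R^d$, $d\geq2$, with
$\int\log(1+|y|)\,\nu\,dy<\infty$. Put $U(z):=\int\log|z-y|\,\nu(y)\,dy$. Let $p$
be a polynomial such that $|p|\,e^{-\beta U}\leq1$ on $\R^d$, with equality
at $0$. Then for large $\beta$
\[
  \Big(\int_{\R^d}p^2e^{-2\beta U}dz\Big)^{-1/d}\leq
  \frac{\beta\,\omega_d^{1/d}}{2\pi}
  \Big(\kappa\int\frac{\nu(y)}{|y|}\,dy+C\beta^{-1/8}\Big).
\]
\end{lemma}

\begin{proof}
Let $z=a+ib\in\C^d$ with $b=tv$, $t>0$, $|v|=1$. For real $s$ we have
$|a+sv-y|=|s-\zeta_y|$, where $\zeta_y:=v\cdot(y-a)-i|v\wedge(y-a)|$ lies in the
closed lower half-plane. So the Poisson integral of $s\mapsto U(a+sv)$ at
the point $it$ is $\int\log|it-\zeta_y|\,\nu(y)\,dy$. The logarithm of the
modulus of a polynomial in $s$ is at most its Poisson integral. Hence
\[
 \log|p(z)|\leq\beta\widetilde U(z),\qquad
 \widetilde U(z):=\frac12\int\log\big(|y-a|^2+2|b\wedge(y-a)|+|b|^2\big)\,\nu(y)\,dy .
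\]
For $b=0$ this holds too, and $\widetilde U=U$.

Put $\alpha:=(|b\wedge y|-a\cdot y)/|y|^2$ and $r:=(|a|+|b|)/|y|$, so that
$|\alpha|\leq r$. The argument of the logarithm is at most $|y|^2(1+2\alpha+r^2)$, and
\[
  \tfrac12\log(1+2\alpha+r^2)\leq\min(\alpha+r^2/2,\;r)\leq\alpha+2r^{3/2}.
\]
Since $\nu\leq1$ and $d\geq2$, we have $\int|y|^{-3/2}\nu\,dy\leq C$. Therefore,
for all $z\in\C^d$,
\begin{equation}\label{eq_taylor}
  \widetilde U(z)\leq U(0)+\eta\cdot a+h(b)+C|z|^{3/2},
\end{equation}
where
\[
  \eta:=-\int\frac y{|y|^2}\,\nu(y)\,dy,\qquad
  h(b):=\int\frac{|b\wedge y|}{|y|^2}\,\nu(y)\,dy .
\]
The function $h$ is the support function of a symmetric convex body $\Gamma$
contained in a ball of radius $C$. Its mean over the unit sphere is
$\kappa\int|y|^{-1}\nu\,dy$.

Consider the entire function
\[
  H(z):=p(z/\beta)\exp\Big(-\beta U(0)-\eta\cdot z-\beta^{-1/2}\sum_jz_j^2\Big),
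  \qquad|H(0)|=1 .
\]
Using \eqref{eq_taylor} and $C|z|^{3/2}\leq\frac12|z|^2+C'$, we obtain
\begin{align}
 |H(a+ib)|&\leq C\exp\big(h(b)+\tfrac12\beta^{-1/2}(3|b|^2-|a|^2)\big),\label{eq_H1}\\
 |H(a)|&\leq(1+C\beta^{-1/2})\,\big(|p|e^{-\beta U}\big)(a/\beta).\label{eq_H2}
\end{align}
Let $\widehat H(k):=\int_{\R^d}H(a)e^{-ik\cdot a}da$. If $k$ is at distance
$\delta>0$ from $\Gamma$, choose a unit vector $v$ with $k\cdot v-h(v)=\delta$.
Shift the contour by $b=-\frac13\delta\beta^{1/2}v$. Then \eqref{eq_H1} gives
\[
 |\widehat H(k)|\leq C\beta^{d/4}\exp(-\delta^2\beta^{1/2}/6).
\]
So the integral of $|\widehat H|$ outside the $\beta^{-1/8}$-neighborhood $\Gamma'$ of
$\Gamma$ is at most $C/\beta$. By Fourier inversion and Plancherel's theorem,
\[
   1-C/\beta\leq(2\pi)^{-d/2}\,|\Gamma'|^{1/2}\,\|H\|_{L^2(\R^d)} .
\]
Urysohn's inequality \cite{S} says that the volume of a convex body is at most
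$\omega_d$ times the $d$th power of the mean of its support function. Hence
$|\Gamma'|\leq\omega_d(\kappa\int|y|^{-1}\nu\,dy+\beta^{-1/8})^d$. Together with
\eqref{eq_H2}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_max}]
Let $\lambda:=\max\mu=\mu(x_*)\geq1$ and $\rho:=1-\theta+\theta\mu$. Then $\rho$
is a probability density, $\rho\leq\lambda$, $\int x\rho\,d\sigma=0$, and
\eqref{eq_green} applies. Let $\vartheta$ be the geodesic distance from $x_*$,
and set
\[
   W:=\int\cot(\vartheta/2)\,\rho\,d\sigma
    =\int\frac{1+\cos\vartheta}{\sin\vartheta}\,\rho\,d\sigma .
\]

\emph{A lower bound for $W$.}
Take stereographic coordinates $z\in\R^d$ with $|z|=s\tan(\vartheta/2)$, where
$s:=2(\lambda/|\Sp^d|)^{1/d}$ and $|\Sp^d|$ is the area of the sphere. Put
$Q:=1+|z|^2/s^2$. Then $d\sigma=\lambda^{-1}Q^{-d}dz$, so $\rho\,d\sigma=\nu\,dz$ with
$\nu\leq1$. Also $\int|y|^{-1}\nu\,dy=W/s$. The chordal distance satisfies
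$|x-x'|^2=4|z-z'|^2/(s^2Q(z)Q(z'))$, so \eqref{eq_green} becomes
$u=-2U+\log Q+\mathrm{const}$. Every element of $V_n$ is $Q^{-n}$ times a
polynomial in $z$. Since $\beta=2n+d$, every $\psi$ in the range of $\Pi$ satisfies
\[
   \psi^2\lambda^{-1}Q^{-d}=p^2e^{-2\beta U}
\]
for some polynomial $p$.

Choose $\psi:=K(\cdot,x_*)/(N\sqrt\lambda)$. Then $\|\psi\|^2=1/N$ and
$\psi^2\leq\mu\leq\lambda$, with equality at $x_*$. So Lemma~\ref{lem_flat}
applies, and its left side is $N^{1/d}$. Because $\omega_d|\Sp^d|=2(2\pi)^d/d!$, we have
$N=(\beta/4\pi)^d\omega_d|\Sp^d|\,(1+O(1/n))$. The lemma therefore yields
\begin{equation}\label{eq_Wlow}
   \kappa\,W\lambda^{-1/d}\geq1-Cn^{-1/8}.
\end{equation}

\emph{An upper bound for $W$.}
The measure $(1+\cos\vartheta)\rho\,d\sigma$ has mass one, since $\rho$ is centered.
Its image under $t=\min(\vartheta,\pi-\vartheta)$ has density at most
$\lambda\sin^{d-1}t/I_{d-1}(\pi/2)$ on $[0,\pi/2]$, because the factors
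$1+\cos t$ and $1-\cos t$ average to one. As $1/\sin t$ is decreasing,
\[
 W\leq\lambda\,\frac{I_{d-2}(t_\lambda)}{I_{d-1}(\pi/2)},\qquad\text{where}\quad
 I_{d-1}(t_\lambda)=\frac{I_{d-1}(\pi/2)}\lambda .
\]
In terms of $R:=I_{d-2}/I_{d-1}^{1-1/d}$ this reads
\begin{equation}\label{eq_Wup}
   \kappa\,W\lambda^{-1/d}\leq R(t_\lambda)/R(\pi/2).
\end{equation}
On $(0,\pi/2]$ the derivative $R'(t)$ has the sign of
$d\,I_{d-1}(t)-(d-1)\sin t\,I_{d-2}(t)$. This expression vanishes at $0$, and
its derivative is
\[
   (d-1)\int_0^t\sin^{d-2}r\,(\cos r-\cos t)\,dr>0 .
\]
So $R'>0$ on $(0,\pi/2]$. For large $n$, \eqref{eq_Wlow} and \eqref{eq_Wup} force
$\pi/2-t_\lambda\leq Cn^{-1/8}$, that is, $\lambda\leq1+Cn^{-1/8}$.
\end{proof}

\section{Jacobi matrices and the Dirac operator}

In this section $n$ is large and $u$ is any smooth function with
\begin{equation}\label{eq_eps}
   \|\nabla u\|_\infty\leq C\eps,\qquad\eps:=n^{-1/(16d)}.
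\end{equation}
Put $f:=\beta u$. The weight $e^f$ may still vary by exponentially large factors,
so it cannot be treated as a perturbation of a constant weight.

Let $\Pi_k$ be the orthogonal projection onto $e^{f/2}V_k$, so that $\Pi=\Pi_n$.
Let $\pi_k:=\Pi_k-\Pi_{k-1}$, and let $E_k$ be its range. Multiplication by $x_j$
is tridiagonal on $\bigoplus E_k$:
\[
  x_j=A_j+B_j+A_j^*,\qquad A_j:=\sum_k\pi_{k+1}x_j\pi_k,\qquad
  B_j:=\sum_k\pi_kx_j\pi_k .
\]
The next lemma plays the role of Freud's equations \cite{Fr}.

\begin{lemma}\label{lem_jacobi}
Let $|k-n|\leq\sqrt n$, $\psi\in E_k$ and $\|\psi\|=1$. With errors measured
in $L^2$, the following holds.
\begin{enumerate}
\item[(a)] $B_j\psi=O(\eps)$.
\item[(b)] $n^{-1}X_j\psi=(A_j^*-A_j)\psi+O(\eps)$.
\item[(c)] $\sum_jA_j^*A_j\psi=\frac12\psi+O(\eps)$ and
$\sum_jA_jA_j^*\psi=\frac12\psi+O(\eps)$.
\item[(d)] $\|\nabla\chi\|\leq n(1+C\eps)\|\chi\|$ for all
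$\chi\in E_{k-1}\oplus E_k\oplus E_{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $k=n(1+O(\eps))$, and that the arguments below apply equally to $k\pm1$.
For an operator $T$ write $T^f:=e^{f/2}Te^{-f/2}$. For each first order operator $T$ used
below, $T^f-T$ is a multiplication operator of norm $O(n\eps)$, by \eqref{eq_eps}.

(a) Let $\gamma_0,\dots,\gamma_d$ be Hermitian matrices on a space $\mathsf S$ with
$\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$. Put $\gamma:=\sum x_j\gamma_j$, so that
$\gamma^2=1$ on the sphere. On $\mathsf S$-valued functions consider the spherical
Dirac operator (see \cite{DSS})
\[
   \D:=\frac d2-\sum_{i<j}\gamma_i\gamma_jL_{ij}.
\]
It is symmetric. On $\R^{d+1}$ it equals $d/2+\mathsf E-\gamma\partial$, where
$\mathsf E:=\sum x_j\partial_j$ and $\partial:=\sum\gamma_j\partial_j$. From
$\partial\gamma=d+1+2\mathsf E-\gamma\partial$ we get
\begin{equation}\label{eq_anti}
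   \D\gamma+\gamma\D=0 .
\end{equation}

Define an increasing chain of spaces by $\U_l:=e^{f/2}V_l\otimes\mathsf S$ and
$\U_{l+1/2}:=\U_l+\gamma\U_l$, for integers $l$. The spaces $\U_{l+1/2}$ are invariant under $\gamma$.
For a homogeneous polynomial $p$ of degree $l$ we have
$\D p=(l+d/2)p-\gamma\partial p$, where $\partial p$ has degree $l-1$. This gives the first
of the inclusions
\[
   (\D^f-l-d/2)\,\U_l\subset\U_{l-1/2},\qquad
   (\D^f+l+d/2)\,\U_{l+1/2}\subset\U_l ,
\]
and the second follows from the first and \eqref{eq_anti}. Split
$E_k\otimes\mathsf S=E^+\oplus E^-$, where
\[
   E^+:=\U_k\ominus\U_{k-1/2},\qquad E^-:=\U_{k-1/2}\ominus\U_{k-1}.
\]
Let $\chi\in E^\pm$ be a unit vector. By the inclusions, $(\D\mp n)\chi$ is within
$O(n\eps)$ of the preceding space in the chain, which is $\U_{k-1/2}$ or $\U_{k-1}$. For a
unit vector $\chi'$ in that space, $\D^f\chi'$ is orthogonal to $\chi$. So
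$\langle\D\chi,\chi'\rangle=\langle\chi,(\D-\D^f)\chi'\rangle=O(n\eps)$. Therefore
\[
   \D\chi=\pm n\chi+O(n\eps),\qquad\chi\in E^\pm .
\]
If the unit vectors $\chi,\chi'$ lie both in $E^+$ or both in $E^-$, then \eqref{eq_anti} gives
\[
  0=\langle\D\chi,\gamma\chi'\rangle+\langle\gamma\chi,\D\chi'\rangle
   =\pm2n\langle\chi,\gamma\chi'\rangle+O(n\eps).
\]
If $\chi\in E^+$ and $\chi'\in E^-$, then $\langle\chi,\gamma\chi'\rangle=0$, since
$\gamma\chi'\in\U_{k-1/2}$. Thus the compression $\sum_iB_i\otimes\gamma_i$ of
$\gamma$ to $E_k\otimes\mathsf S$ has norm $O(\eps)$. Its anticommutator with
$\gamma_j$ is $2B_j$, which proves (a).

(b) The operator $L_{ij}$ is skew-symmetric and preserves every $V_l$. The argument just used
for $\D$ shows that
\begin{equation}\label{eq_L}
   L_{ij}\psi=\pi_kL_{ij}\psi+O(n\eps).
\end{equation}
Next, $X_j=\partial_j-x_j\mathsf E$, so $X_j+lx_j$ preserves $V_l$. With $l=k$ this gives
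\[
   (1-\Pi_k)X_j\psi=-kA_j\psi+O(n\eps).
\]
With $l=k-1$ and $X_j^*=-X_j+d\,x_j$ it gives, by duality,
\[
   \Pi_{k-1}X_j\psi=(k-1+d)A_j^*\psi+O(n\eps).
\]
Finally, $\sum x_iX_i=0$ implies $X_j=\sum_ix_iL_{ij}$. So by \eqref{eq_L} and (a),
\[
  \pi_kX_j\psi=\sum_iB_i\pi_kL_{ij}\psi+O(n\eps)=O(\eps\|\nabla\psi\|+n\eps).
\]
Since $\sum_j|X_j\psi|^2=|\nabla\psi|^2$, these three estimates first give
$\|\nabla\psi\|\leq Cn$, and then (b).

(c) Apply $\pi_k$ to the identities $\sum x_j^2\psi=\psi$ and $\sum x_jX_j\psi=0$. By (a) and (b),
\[
 \sum_j(A_jA_j^*+A_j^*A_j)\psi=\psi+O(\eps),\qquad
 \sum_j(A_jA_j^*-A_j^*A_j)\psi=O(\eps).
\]

(d) By (b) and (c), $\|\nabla\psi\|=n(1+O(\eps))$. Since
$|\nabla\chi|^2=\sum_{i<j}|L_{ij}\chi|^2$, \eqref{eq_L} shows that the gradients
of the three components of $\chi$ are orthogonal up to $O(n^2\eps\|\chi\|^2)$.
\end{proof}

It follows that a function in $E_k$ cannot concentrate near a point.

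\begin{lemma}\label{lem_spread}
For all $\psi\in E_n\oplus E_{n+1}$, $e\in\Sp^d$ and $r>0$,
\[
   \int_{|x-e|<r}\psi^2\,d\sigma\leq C\,(r+\eps)^{2/3}\,\|\psi\|^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $r<1$, $e=(1,0,\dots,0)$, $\|\psi\|=1$, and $\psi\in E_k$ with
$k\in\{n,n+1\}$. Put $M:=\lceil(r+\eps)^{-2/3}\rceil$, so that $M\leq\min(C/\eps,\sqrt n)$.
Define $\psi_l:=(2A_0^*)^l\psi\in E_{k-l}$ for $0\leq l<M$. These functions are mutually
orthogonal. By Lemma~\ref{lem_jacobi}(a) and (b),
\begin{equation}\label{eq_step}
   \psi_{l+1}=(x_0+n^{-1}X_0)\psi_l+O(\eps\|\psi_l\|).
\end{equation}
Integration by parts gives $\langle x_0\psi_l,X_0\psi_l\rangle=O(\|\psi_l\|^2)$. Since
$|\nabla x_0|^2=\sum_{i\geq1}x_i^2$, Lemma~\ref{lem_jacobi}(d) gives
\[
 \|X_0\psi_l\|^2\leq\sum_{i\geq1}\big(\|\nabla(x_i\psi_l)\|+\|\psi_l\|\big)^2
 \leq n^2\sum_{i\geq1}\|x_i\psi_l\|^2+C\eps n^2\|\psi_l\|^2 .
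\]
Hence $\|\psi_{l+1}\|\leq(1+C\eps)\|\psi_l\|$, and so $\|\psi_l\|\leq C$ for all $l<M$.

On the cap $\Omega:=\{|x-e|<r\}$ we have $|1-x_0|\leq r$ and $|\nabla x_0|\leq r$. By
\eqref{eq_step} and Lemma~\ref{lem_jacobi}(d),
$\|\psi_{l+1}-\psi_l\|_{L^2(\Omega)}\leq C(r+\eps)$. Therefore
\[
  \|\psi\|_{L^2(\Omega)}\leq\Big\|\frac1M\sum_{l<M}\psi_l\Big\|+CM(r+\eps)
  \leq CM^{-1/2}+CM(r+\eps)\leq C(r+\eps)^{1/3}.\qedhere
\]
\end{proof}

\section{The variance bound}

In this section we prove Proposition~\ref{prop_var}. Let $u$ solve \eqref{eq_EL}.
The symbol $o(1)$ refers to $n\to\infty$ and is uniform in $u$ and $\theta$.
By Proposition~\ref{prop_max} and $\int\mu\,d\sigma=1$, we have
$\|\mu-1\|_{L^p}\leq Cn^{-1/(8p)}$. Since $\Lambda$ is elliptic of order $d\geq2$,
the $L^p$ estimates and Morrey's inequality give
\[
   \|\nabla u\|_{C^{1-d/p}}\leq C_p\,n^{-1/(8p)},\qquad d<p<\infty .
\]
The choice $p=2d$ gives \eqref{eq_eps}, so Section~4 applies. The choice $p=24d^2$ gives
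\begin{equation}\label{eq_holder}
   \|\nabla u\|_{C^{1-\delta}}=o(1),\qquad\text{where}\quad\delta:=\frac1{24d},\quad
   n^\delta\eps^{2/3}=1 .
\end{equation}

Introduce
\[
   J(x,y):=\frac1{2m}\,|x-y|^2K(x,y)^2,\qquad\bar J(x):=\int J(x,y)\,d\sigma(y).
\]
The function $(x_j-y_j)K(x,y)$ is the kernel of
\begin{equation}\label{eq_CD}
   [x_j,\Pi]=A_j\pi_n-\pi_nA_j^* .
\end{equation}
For fixed $x$ it therefore lies in $E_n\oplus E_{n+1}$. By Lemma~\ref{lem_spread},
\begin{equation}\label{eq_near}
   \int_{|x-y|<r}J(x,y)\,d\sigma(y)\leq C(r+\eps)^{2/3}\bar J(x).
\end{equation}

\begin{lemma}\label{lem_J}
$\max\bar J\leq1+o(1)$.
\end{lemma}

\begin{proof}
Fix $x$ and put $\xi:=\nabla u(x)$. The vector field
\[
   Z(y):=(1-x\cdot y)\,\xi+(\xi\cdot y)(x-y)
\]
differs from $\nabla_y(\xi\cdot y)$ by a rotation field, so it is conformal, with
$\dv Z=-d\,\xi\cdot y$. Since $\xi\cdot x=0$, we have $|Z(y)|\leq C|\xi|\,|x-y|^2$.
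Apply Lemma~\ref{lem_ward} at the point $x$ to $Y(y):=\nabla_y(x\cdot y)-Z(y)$.
Here $Y(x)=0$, $\dv Y(x)=-d$ and $w(x)=-1$. Using
$x\cdot\nabla u(x)=y\cdot\nabla u(y)=0$, we find
\begin{gather*}
   w(y)-w(x)=\tfrac12|x-y|^2-e(x,y),\\
   e(x,y):=(x-y)\cdot(\nabla u(x)-\nabla u(y))+Z(y)\cdot\nabla u(y).
\end{gather*}
Since $dN=\beta m$, Lemma~\ref{lem_ward} becomes
\[
   \bar J(x)=\mu(x)+\frac1m\int e(x,y)K(x,y)^2\,d\sigma(y).
\]
By \eqref{eq_holder}, $|e(x,y)|\leq o(1)\,|x-y|^{2-\delta}$. The region $|x-y|<1/n$
contributes at most $o(1)\,n^{\delta-2}N\mu(x)/m=o(1)$. Split the rest into dyadic
annuli of radii $r\geq1/n$. By \eqref{eq_near} and \eqref{eq_holder}, they contribute at most
\[
   o(1)\,\bar J(x)\sum_rr^{-\delta}(r+\eps)^{2/3}
   \leq o(1)\,\bar J(x)\,(1+n^\delta\eps^{2/3})=o(1)\,\bar J(x).
\]
Proposition~\ref{prop_max} completes the proof.
\end{proof}

We now treat high and low frequencies separately.

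\begin{lemma}\label{lem_high}
If $\ell\geq1$ and $g$ is smooth and orthogonal to $V_\ell$, then
$\V(g)\leq C(\ell^{-1/2}+\eps^{2/3})\|\nabla g\|^2$.
\end{lemma}

\begin{proof}
Let $g^*$ be the Hardy--Littlewood maximal function of $|\nabla g|$. Then
$\|g^*\|\leq C\|\nabla g\|$ and $|g(x)-g(y)|\leq C|x-y|\,(g^*(x)+g^*(y))$, see \cite{H}.
We use this for $|x-y|<r$ in the formula
\[
   \V(g)=\iint\frac{(g(x)-g(y))^2}{|x-y|^2}\,J(x,y)\,d\sigma(x)\,d\sigma(y).
\]
The symmetry of $J$, \eqref{eq_near} and Lemma~\ref{lem_J} give
\[
   \V(g)\leq C(r+\eps)^{2/3}\|\nabla g\|^2+Cr^{-2}\|g\|^2 .
\]
Now use $\|g\|\leq\ell^{-1}\|\nabla g\|$ and take $r=\ell^{-3/4}$.
\end{proof}

\begin{lemma}\label{lem_low}
Fix $\ell$. Then, uniformly for $g\in V_\ell$,
\[
   \V(g)\leq\frac1{2d}\,\|\nabla g\|^2+(1+o(1))\,\|g\|^2 .
\]
\end{lemma}

\begin{proof}
In this proof the constants may depend on $\ell$, and $\|g\|=1$. Put
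$c_{kl}:=\|\pi_lg\pi_k\|_{\rm HS}^2$, which vanishes for $|k-l|>\ell$. Then
$m\V(g)=\sum_{k\leq n<l}c_{kl}$, and so
\begin{equation}\label{eq_split}
   2m\,\V(g)\leq\sum_{k\leq n<l}(l-k)\,c_{kl}+c_{n,n+1}.
\end{equation}

The first term is evaluated by an approximate Thomas--Reiche--Kuhn sum rule.
Let $\mathcal N:=\sum_kk\pi_k$. By Lemma~\ref{lem_jacobi}(b),
\[
   [\mathcal N,x_j]=A_j-A_j^*=-n^{-1}X_j+O(\eps)\quad\text{on }E_k,\quad|k-n|\leq2\ell .
\]
Apply the Leibniz rule to monomials, and note that $[X_j,x_i]$ is bounded. We get
$[\mathcal N,g]=-n^{-1}Y+O(\eps)$ on $E_k$ for $|k-n|\leq\ell$. Here $Y$ is the
skew-symmetric operator $\nabla g\cdot\nabla+\frac12\Delta g$, whose zeroth order part is
absorbed by the error. The operator $(1-\Pi)g\Pi$ vanishes on $E_k$ unless $n-\ell<k\leq n$,
and these spaces have dimension $O(m)$. Hence
\[
  \sum_{k\leq n<l}(l-k)\,c_{kl}=\tr\Pi g(1-\Pi)[\mathcal N,g]\Pi
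  =-\frac1n\tr\Pi g(1-\Pi)Y\Pi+O(\eps m).
\]
The product of the real symmetric matrix $\Pi g\Pi$ and the real skew-symmetric matrix
$\Pi Y\Pi$ has trace zero. Also
\[
  \tr\Pi gY\Pi=\frac N2\int g\dv(\mu\nabla g)\,d\sigma=-\frac N2\int|\nabla g|^2\mu\,d\sigma .
\]
Since $N/(2n)=(1+o(1))\,m/d$ and $\mu\leq1+o(1)$, we conclude that
\begin{equation}\label{eq_sumrule}
   \sum_{k\leq n<l}(l-k)\,c_{kl}\leq\frac md\,\big(\|\nabla g\|^2+o(1)\big).
\end{equation}

For the second term in \eqref{eq_split}, we use \eqref{eq_CD} and Lemma~\ref{lem_jacobi}(c):
\[
  \sum_j[x_j,\Pi][x_j,\Pi]^*=\sum_j\big(A_j\pi_nA_j^*+\pi_nA_j^*A_j\pi_n\big)
  \geq\big(\tfrac12-C\eps\big)(\pi_{n+1}+\pi_n).
\]
The kernel of the left side equals $2m\bar J$ on the diagonal. By Lemma~\ref{lem_J},
\[
   c_{n,n+1}\leq\tfrac12\tr(\pi_n+\pi_{n+1})g^2
   \leq(2+C\eps)\,m\int g^2\bar J\,d\sigma\leq2m\,(1+o(1)).
\]
Together with \eqref{eq_split} and \eqref{eq_sumrule}, this proves the lemma.
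\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_var}]
Let $g\neq0$ be orthogonal to $V_1$. Write $g=g_1+g_2$ with $g_1\in V_\ell$ and
$g_2\perp V_\ell$. Since $g_1\perp V_1$, we have $\|g_1\|^2\leq\|\nabla g_1\|^2/(2d+2)$.
The function $\V^{1/2}$ is a seminorm, so Lemmas~\ref{lem_high} and~\ref{lem_low} give
\[
  \V(g)^{1/2}\leq\bigg[\Big(\frac1{2d}+\frac1{2d+2}\Big)^{1/2}+C\ell^{-1/4}+o(1)\bigg]\,\|\nabla g\| .
\]
Choose first $\ell$ and then $n_0$, both depending only on $d$, so that the square bracket is
less than $d^{-1/2}$ for $n\geq n_0$. Then $\V(g)<\|\nabla g\|^2/d$. Finally,
$l(l+1)\cdots(l+d-1)/d!\geq l(l+d-1)/d$ for $l\geq1$ and $d\geq2$. This means that
$\|\nabla g\|^2/d\leq\E(g)$.
\end{proof}

\end{document}
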